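\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,indentfirst}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\us}{\underline\sigma}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\n}{{\bf n}}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\allowdisplaybreaks

\begin{document}

\title{\bf Stationary solutions of every genus for a free boundary problem modeling vascular tumors with a necrotic core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a three-dimensional free boundary problem for a vascular tumor with a necrotic core. Nutrient enters through a Robin condition with rate $\beta$, cells die where its concentration $\sigma$ falls to $\us$, and living cells proliferate at the rate $\mu(\sigma-\ts)$. We prove that for all $\beta>0$ and $0<\us<1$ there is a nonempty open set of pairs $(\ts,\mu)$ with the following property: for every integer $g\ge0$, the problem has a smooth nonradial stationary solution in which both the tumor and its necrotic core are handlebodies of genus $g$. The open set does not depend on $g$, so infinitely many dormant tumors, of unbounded volume, coexist for the same parameters. In this set $\mu$ is about one half of the first bifurcation value, and the spherical tumor is linearly stable. The proof reduces the model, when the living rim is thin, to the search for a domain whose mean curvature is a Steklov eigenfunction plus a constant. We construct such domains by joining spheres with small necks.
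\\
{2020 Mathematics Subject Classification:} 35R35, 53A10, 35B25, 92C50
\end{abstract}

\section{Introduction}

A solid tumor that outgrows its nutrient supply dies from the inside. What remains is a necrotic core wrapped in a rim of living cells. The tumor may then stay dormant, the cells born in the outer part of the rim replacing those lost in the inner part. This paper is concerned with the shapes that a dormant tumor can take.

We use the model of Song, Hu and Wang \cite{SHW}. Let $\Omega\subset\R^3$ be the tumor and $D\subset\Omega$ its necrotic core. The nutrient $\sigma$ diffuses and is consumed by living cells, which survive only where $\sigma>\us$. It is delivered through $\partial\Omega$ at a rate $\beta$ from an environment of concentration $1$. Living cells produce volume at the rate $\mu(\sigma-\ts)$, and the tissue moves with velocity $-\nabla p$. Adhesion between cells makes the pressure $p$ on $\partial\Omega$ equal to the mean curvature $\kappa$, normalized so that $\kappa=1$ on the unit sphere. A stationary tumor is thus a solution of
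\begin{align}
&\Delta\sigma=\sigma I_{\Omega\setminus D},\quad -\Delta p=\mu(\sigma-\ts)I_{\Omega\setminus D}\quad{\rm in}~\Omega,\label{m1}\\
&\sigma=\us\quad{\rm in}~D,\qquad \sigma>\us\quad{\rm in}~\Omega\setminus\overline D,\label{m2}\\
&[\partial_\n\sigma]=[p]=[\partial_\n p]=0\quad{\rm on}~\partial D,\label{m3}\\
&\partial_\n\sigma+\beta(\sigma-1)=0,\quad p=\kappa,\quad\partial_\n p=0\quad{\rm on}~\partial\Omega.\label{m4}
\end{align}
Here $I_E$ is the indicator function of $E$, $\n$ is the outward normal, brackets denote jumps, and $\mu,\beta>0$, $0<\us<\ts<1$. We always require $\Omega$ to be bounded and connected.

Models of this type go back to Greenspan \cite{Gr} and to Byrne and Chaplain \cite{BC}. In the nonnecrotic case, Friedman and Reitich found the radial stationary solution \cite{FR1} and the first symmetry-breaking branches, in the plane \cite{FR2}. Branches in three dimensions were obtained by Fontelos and Friedman \cite{FF} and by Cui and Escher \cite{CE}, and branches without axial symmetry by Pan and Xing \cite{PX}. Friedman and Hu \cite{FH} related bifurcation to the loss of stability. The Robin condition was introduced by Friedman and Lam \cite{FL}, and the corresponding bifurcation problem was treated by Huang, Zhang and Hu \cite{HZH}.

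For necrotic tumors, radial solutions were studied by Cui and Friedman \cite{CF} and, under the Robin condition, in \cite{SHW,SHW2}. Hao et al.\ \cite{Hao} investigated bifurcation in the plane, and Wu \cite{Wu} bifurcation from flat layers. For \eqref{m1}--\eqref{m4}, it was shown in \cite{SHW} that nonradial solutions bifurcate from the ball at values $\mu=\mu_n$, for all large even $n$.

The nonradial solutions constructed in these works are small deformations of a radial or flat one. They leave open whether a dormant tumor must be a topological ball, whether the parameters bound its size, and whether there are finitely many of them. Without growth, the problem forces $\kappa$ to be constant, and Alexandrov's theorem \cite{Al} allows only a round ball. We shall answer all three questions in the negative.

Given $\beta$ and $\us$, define positive constants $\ell,\ts_*,\ell_1,q$ by
\begin{gather}
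\us(\sinh\ell+\beta\cosh\ell)=\beta,\qquad \ts_*=\us\,\frac{\sinh\ell}{\ell},\label{const1}\\
\ell_1=\frac{\ell\sinh\ell+\beta(\ell\cosh\ell-\sinh\ell)}{2(\cosh\ell+\beta\sinh\ell)},\qquad q=(\us\cosh\ell-\ts_*)\ell_1.\label{const2}
\end{gather}
The number $\ell$ is the thickness of a flat living rim, and $\ts_*\in(\us,1)$ is the value of $\ts$ for which such a rim has no net growth. We replace $(\ts,\mu)$ by parameters $(R,\lambda)$ through
\begin{equation}\label{param}
\ts=\ts_*+\frac{2q}{\ell R},\qquad \mu=\frac{\lambda}{2qR}.
\end{equation}
Our main result (Theorem \ref{main}) is the following. \emph{If $\lambda$ is slightly less than $1$ and $R$ is large, then for every $g\ge0$ the problem \eqref{m1}--\eqref{m4} has a smooth nonradial solution in which $\Omega$ and $D$ are handlebodies of genus $g$.} The conditions on $\lambda$ and $R$ do not involve $g$, and the volume of $\Omega$ grows linearly in $g$. The first bifurcation from the ball occurs near $\lambda=2$ (Proposition \ref{radial}). Hence all these solutions exist while the ball is linearly stable.

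The mechanism is as follows. Measure lengths in units of $R$, and write $H=2\kappa$. As $R\to\infty$, the rim acts as a surface source of strength $\lambda(H-2)$, and the problem tends to
\begin{equation}\label{limit}
\Delta\phi=0\quad{\rm in}~\Omega,\qquad \partial_\n\phi=\lambda\phi,\quad H=2+\phi\quad{\rm on}~\partial\Omega.
\end{equation}
So $H-2$ must vanish or be a Steklov eigenfunction. The unit ball has Steklov eigenvalues $0,1,2,\dots$, and those from $2$ on give the classical bifurcations. The eigenvalue $1$ has linear eigenfunctions, which play no role for a single ball because $\int H\n=0$ on a closed surface. But when a sphere is attached to others by small necks, a linear term in its mean curvature is exactly what is needed to resist their pull. Near $\lambda=1$, growth can supply this term.

Three difficulties have to be overcome. First, the source in the rim is a dipole layer to leading order, and \eqref{limit} appears only at the next order. We therefore need the necrotic boundary to second order on a general domain, and we obtain it from barriers. Second, the necks are not free to have arbitrary sizes. They must solve an algebraic system that records their pull, the deformation of the spheres, and the flow of cells through them. The system contains the conductance of a catenoid, for which we have only bounds. Third, the estimates must be uniform in $g$. For this we find a family of configurations that remains nondegenerate as $g\to\infty$.

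The gluing technique comes from the theory of constant mean curvature surfaces. The use of graphs, balancing formulas and dislocations is due to Kapouleas \cite{Ka} (see also \cite{BK}), and our treatment of a neck follows Mazzeo and Pacard \cite{MP}. Compact embedded surfaces have been built in a related way for prescribed mean curvature by Butscher \cite{Bu} and by Caldiroli and Musso \cite{CM}, and for the liquid drop model by del Pino, Musso and Z\'u\~niga \cite{dPMZ}. A thin-rim limit of another tumor model was derived formally by Eyles, King and Styles \cite{EKS}. In their regime the rim has nonzero net growth at leading order, and the limit problem is different from \eqref{limit}.

The paper is organized as follows. Section 2 collects facts on necks. Section 3 treats the thin rim, and Section 4 locates the bifurcation values of the ball. In Section 5 we solve the algebraic system. In Section 6 we construct surfaces with prescribed mean curvature, and in Section 7 we solve the linear problem for the pressure. Section 8 completes the proof.

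\section{Preliminaries}

Throughout, $\alpha=1/4$ and $r_0=1/20$. The sum of the principal curvatures of a surface is $H$, and its Jacobi operator $\cL$ is the sum of its Laplacian and the squared norm of its second fundamental form.

For small $\tau>0$, the Delaunay neck $N_\tau$ is the surface $(r(s)\cos\vartheta,r(s)\sin\vartheta,z(s))$ defined by
$$
z'=r^2+\tau,\qquad r'^2=r^2-(r^2+\tau)^2,\qquad r''=r(1-2r^2-2\tau),
$$
with $z(0)=r'(0)=0$ and $r(0)=\tau+O(\tau^2)>\tau$, continued in both directions until $r=5r_0$. The circle $s=0$ is its waist. The metric is $r^2(ds^2+d\vartheta^2)$ and the principal curvatures are $1\pm\tau/r^2$. Hence $H=2$, and
\begin{equation}\label{normal}
\n=\Big(r+\frac\tau r\Big)e_r-\frac{r'}re_z,\qquad \cL=r^{-2}(\partial_s^2+\partial_\vartheta^2+V),\qquad V=2r^2+\frac{2\tau^2}{r^2}.
\end{equation}
As $\tau\to0$, $\tau^{-1}N_\tau$ converges smoothly on compact sets to the catenoid $r=\cosh z$.

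Let $L(\tau)$ be the value of $|z|+\sqrt{1-r^2}$ at $r=r_0$. Integrating $d|z|/dr=(r+\tau/r)(1-(r+\tau/r)^2)^{-1/2}$ gives
\begin{equation}\label{length}
L(\tau)-|z|=\sqrt{1-r^2}+\tau\log\frac1r+O(\tau),\qquad L(\tau)=1+\tau\log\frac1\tau+O(\tau).
\end{equation}
For $r_0\le r\le5r_0$, the neck is $O(\tau)$-close in every $C^k$ norm to the unit spheres centered at $(0,0,\pm L(\tau))$. We call these two points the centers of the neck.

Put $\varrho=\min\{r,r_0\}$. For a function $u$ on the neck, let $[u]_{k,x}$ be its $C^{k,\alpha}$ norm on the geodesic ball of radius $\varrho(x)/10$ about $x$, after dilation of the ball by $1/\varrho(x)$. These dilated balls have uniformly bounded geometry. Define
\begin{equation}\label{norms}
\|u\|_2=\sup_x\varrho(x)^{-3/2}[u]_{2,x},\qquad \|f\|_0=\sup_x\varrho(x)^{1/2}[f]_{0,x}.
\end{equation}

\begin{lemma}\label{neck}
There is a linear operator $f\mapsto u$, commuting with the symmetries of $N_\tau$, such that $\cL u=f$ on $\{r<2r_0\}$, and $\|u\|_2\le C\|f\|_0$ on $\{r\le3r_0/2\}$. The constant $C$ is independent of $\tau$.
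\end{lemma}

\begin{proof}
Assume $\|f\|_0=1$, so that $|r^2f|\le Cr^{3/2}$. We expand in Fourier modes in $\vartheta$.

For the modes $0,\pm1$ we solve the ODE with zero Cauchy data at $s=0$. Since $r'/r\ge0.9$ when $s>0$ and $4\tau\le r\le2r_0$, we have $\int V\,ds\le C$, and $r(s')\le Cr(s)e^{-0.9(s-s')}$ for $0\le s'\le s$. By Gronwall's inequality, the solution is bounded for $s>0$ by $C\int_0^se^{s-s'}r(s')^{3/2}ds'\le Cr(s)^{3/2}$. The case $s<0$ is the same.

For the other modes we impose $u=0$ at $r=2r_0$. This problem is coercive because $V<4$. Where it is positive, $y(s)=\|u(s,\cdot)\|_{L^2}$ satisfies $y''+(V-4)y\ge-Cr^{3/2}$. Moreover,
$$
(r^{3/2})''+(V-4)r^{3/2}=r^{3/2}\Big(-\frac74-\frac92\tau-\frac74r^2+\frac{5\tau^2}{4r^2}\Big)\le-\frac12r^{3/2}.
$$
Hence $y\le Cr^{3/2}$ by the maximum principle. Interior Schauder estimates finish the proof.
\end{proof}

Let $\cC=\{r<\cosh z\}$. For $\Lambda>0$, let $w_\Lambda$ minimize $\int_\cC|\nabla w|^2$ among functions equal to $1$ for $z\le-\Lambda$ and to $0$ for $z\ge\Lambda$. It is axially symmetric, $0\le w_\Lambda\le1$, and $w_\Lambda(r,-z)=1-w_\Lambda(r,z)$. The minimum $\pi\gamma_\Lambda$ decreases with $\Lambda$. Its limit $\pi\gamma$ is the conductance of the catenoid.

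\begin{lemma}\label{cond}
We have $0<\gamma\le1/2$. If $\psi\in H^1(\cC)$ has bounded support, then
\begin{equation}\label{almost}
\Big|\int_\cC\nabla w_\Lambda\cdot\nabla\psi\Big|\le\sqrt{\pi(\gamma_\Lambda-\gamma)}\,\|\nabla\psi\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\frac12(1-\tanh z/\tanh\Lambda)$ has energy $\pi/(2\tanh\Lambda)$ in $\{|z|<\Lambda\}$. This gives the upper bound. For $y$ in the unit disc, the curve $z\mapsto(\sqrt{1+z^2}\,y,z)$ lies in $\cC$ and has speed at most $\sqrt2$. Along it, the Cauchy--Schwarz inequality gives $1\le2\pi\int|\nabla w_\Lambda|^2(1+z^2)dz$. Integrating in $y$, we get $\pi\gamma_\Lambda\ge1/2$.

For large $\Lambda'$, the gradient of $w_{\Lambda'}$ is orthogonal to those of $\psi$ and $w_\Lambda-w_{\Lambda'}$. Thus $\|\nabla(w_\Lambda-w_{\Lambda'})\|_{L^2}^2=\pi(\gamma_\Lambda-\gamma_{\Lambda'})$, and \eqref{almost} follows.
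\end{proof}

We shall also use the following result of Caffarelli \cite{Ca} and Kinderlehrer and Nirenberg \cite{KN}.

\begin{theorem}\label{fbreg}
Let $w\ge0$ solve $\Delta w=(\us+w)I_{\{w>0\}}$ in an open set. Then $\partial\{w>0\}$ is a smooth surface near each of its points at which $\{w=0\}$ has positive density.
\end{theorem}

\section{The thin proliferating rim}

Let $\ts,\mu$ be given by \eqref{param}, and put $\delta=1/R$. We divide lengths by $R$ and multiply $p$ by $2R$. With $\Sigma=\partial\Omega$ and $I=I_{\{\sigma>\us\}}$, the problem becomes
\begin{align}
&\delta^2\Delta\sigma=\sigma I,\quad\sigma\ge\us\quad{\rm in}~\Omega,&&\delta\partial_\n\sigma+\beta(\sigma-1)=0\quad{\rm on}~\Sigma,\label{s1}\\
&-\Delta p=\frac{\lambda}{q\delta^2}(\sigma-\ts)I\quad{\rm in}~\Omega,&&p=H,\quad\partial_\n p=0\quad{\rm on}~\Sigma.\label{s2}
\end{align}
For a given $\Omega$, we define $\sigma$ as the minimizer of $\int_\Omega(\delta^2|\nabla\sigma|^2+\sigma^2)+\delta\beta\int_\Sigma(\sigma-1)^2$ subject to $\sigma\ge\us$. This is an obstacle problem, and $\sigma$ satisfies the equation in \eqref{s1}. It satisfies the boundary condition as soon as $\sigma>\us$ near $\Sigma$.

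We call a family of bounded domains \emph{uniform} if there are $r_1,K>0$ such that, in the ball of radius $r_1$ about any boundary point, each domain is the region below a graph of $C^{2,\alpha}$ norm at most $K$. No bound on the diameter is required. Let $d$ be the distance to $\Sigma$, and put $P_\delta=P(d/\delta)$, where
$$
P(0)=0,\qquad P'(s)=\us\sinh(\ell-s)-\ts_*(\ell-s)\ \ {\rm for}~s\le\ell,\qquad P'(s)=0\ \ {\rm for}~s\ge\ell.
$$
Note that $P'(0)=0$. We define a functional $\cE$ on $H^1(\Omega)$ by
\begin{equation}\label{defE}
\frac1q\int_\Omega\Big(\delta^{-2}(\sigma-\ts)I\psi-\nabla P_\delta\cdot\nabla\psi\Big)=\int_\Sigma(H-2)\psi+\cE(\psi).
\end{equation}

\begin{proposition}\label{rim}
As $\delta\to0$, the following statements hold uniformly over a uniform family.

(i) The function $\sigma$ solves \eqref{s1}. The boundary of $D={\rm int}\{\sigma=\us\}$ is a smooth surface, which is a normal graph over $\Sigma$ at depth $\delta\ell+O(\delta^2)$.

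(ii) We have $\cE(\psi)=\int_\Sigma E_0\psi+\int_\Omega{\bf E}\cdot\nabla\psi$, where
\begin{equation}\label{Esmall}
\sup|E_0|+\sup_x\|{\bf E}\|_{L^6(\Omega\cap B_1(x))}\to0.
\end{equation}

For fixed small $\delta$, $\cE$ depends continuously on $\Omega$ under $C^2$ convergence, in the norm of $H^1(\Omega)^*$.
\end{proposition}

\begin{proof}
\emph{Barriers.} Fix a small $\eta>0$. Extending and mollifying $H$, we find a function $h$ on $\R^3$ with $\|h\|_{C^2}\le C(\eta)$ and $|h-H|\le\eta/(4\cosh(\ell+1))$ on $\Sigma$. Recall that $-\Delta d=H+O(d)$ near $\Sigma$, where $H$ is evaluated at the nearest boundary point. The function $Y(X)=\frac12(\sinh X-X\cosh X)$ satisfies $Y''-Y=-\sinh X$ and $Y(0)=Y'(0)=0$. Define
$$
X_\pm=\ell+\delta\ell_1h\pm\delta\eta-d/\delta,\qquad
\sigma_\pm=\us\big[\cosh X_\pm+\delta hY(X_\pm)\mp\delta\eta(\cosh X_\pm-1)\big]
$$
where $X_\pm>0$, and $\sigma_\pm=\us$ elsewhere. Then $\sigma_\pm\in C^{1,1}$, and $\sigma_\pm>\us$ exactly where $X_\pm>0$. In that set,
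$$
\delta^2\Delta\sigma_\pm-\sigma_\pm=\us\delta\big[\mp\eta-(h+\Delta d)\sinh X_\pm\big]+O(\delta^2).
$$
On $\Sigma$, the definitions of $\ell$ and $\ell_1$ give
$$
\delta\partial_\n\sigma_\pm+\beta(\sigma_\pm-1)=\pm\us\delta\eta\big[e^{-\ell}+\beta(1-e^{-\ell})\big]+O(\delta^2).
$$
Thus, for small $\delta$, $\sigma_+$ is a supersolution and $\sigma_-$ is a subsolution of the obstacle problem. Testing the variational inequality with $-(\sigma-\sigma_+)_+$ and $(\sigma_--\sigma)_+$, we obtain $\sigma_-\le\sigma\le\sigma_+$.

Put $X=\ell+\delta\ell_1H-d/\delta$. It follows that $\sigma=\us$ for $X<-C\eta\delta$ and $\sigma>\us$ for $X>C\eta\delta$, and that
\begin{equation}\label{sigexp}
\sigma=\us(\cosh X+\delta HY(X))+O(\eta\delta)\quad{\rm in}~\{\sigma>\us\}.
\end{equation}

\emph{Proof of (i).} We use the directional monotonicity argument for obstacle problems (see \cite{PSU}). Take $x_0$ with $d(x_0)=\delta\ell$, and axes in which $-\nabla d(x_0)$ is the third basis vector. The function $w(x)=\sigma(x_0+\delta x)-\us$ solves the equation of Theorem \ref{fbreg} in $B_{\ell/2}$. It tends to $\us(\cosh(x_3)_+-1)$ uniformly, and hence in $C^1(B_{\ell/4})$.

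For a unit vector $e$ with $e_3\ge1/2$, the function $v=2\partial_ew-w$ therefore satisfies $v\ge-o(1)$ in $B_{\ell/4}$. Also, $(\Delta-1)v=-\us$ in $\{w>0\}$, and $v=0$ on $\{w=0\}$. Suppose $v(x^*)<0$ for some $x^*\in B_{\ell/8}$. Then $v+\frac{\us}{12}|x-x^*|^2$ has a negative interior minimum in $\{w>0\}\cap B_{\ell/8}(x^*)$. This is impossible, since $\Delta-1$ applied to this function is negative. So $\partial_ew\ge0$ in $B_{\ell/8}$ for all such $e$. The free boundary is thus locally a Lipschitz graph, which meets each inner normal segment once. It is smooth by Theorem \ref{fbreg}.

\emph{Proof of (ii).} The left side of \eqref{defE} equals $q^{-1}\int_\Omega m\psi$, where
$$
m=\delta^{-2}\Big[(\sigma-\ts)I-\big(\us\cosh(\ell-d/\delta)-\ts_*\big)I_{\{d<\delta\ell\}}\Big]+\delta^{-1}P'(d/\delta)\Delta d.
$$
The function $m$ is supported in $\{d\le(\ell+1)\delta\}$. It is $O(\delta^{-1})$, except in a layer of thickness $O(\delta^2)$, where it is $O(\delta^{-2})$. So the integral of $|m|$ along each normal segment is bounded. By \eqref{sigexp}, the integral of $m$ along the segment is
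$$
(\us\cosh\ell-\ts_*)\ell_1H+\us H\int_0^\ell Y-\frac{\ell(\ts-\ts_*)}\delta-H\int_0^\ell P'+O(\eta)+o(1).
$$
Both $\us\int_0^\ell Y$ and $\int_0^\ell P'$ equal $\us(\cosh\ell-1-\frac\ell2\sinh\ell)$, so these two terms cancel. Since $\eta$ is arbitrary, the integral is $q(H-2)+o(1)$.

The Jacobian of the normal coordinates is $1+O(\delta)$ on the support of $m$. Write $\psi$ as its boundary value plus the integral of its normal derivative. This gives the representation in (ii), with $\sup|E_0|\to0$, and with $\bf E$ bounded and supported in $\{d\le(\ell+1)\delta\}$.

Finally, let the domains converge in $C^2$, and pull them back to a fixed one. By strict convexity, $\sigma$ converges in $H^1$. The bounded functions $I=\delta^2\Delta\sigma/\sigma$ then converge weakly in $L^2$, and the continuity of $\cE$ follows from \eqref{defE}.
\end{proof}

\begin{lemma}\label{reduce}
Let $\Omega$ belong to a uniform family, and let $\delta$ be small. Suppose that $\phi\in H^1(\Omega)$ satisfies $H=2+\phi$ on $\Sigma$, and
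\begin{equation}\label{red}
\int_\Omega\nabla\phi\cdot\nabla\psi-\lambda\int_\Sigma\phi\psi=\lambda\cE(\psi)\quad{\rm for~all}~\psi\in H^1(\Omega).
\end{equation}
Then $\Sigma$ is smooth, and the dilated domain $R\Omega$ carries a solution of \eqref{m1}--\eqref{m4}.
\end{lemma}

\begin{proof}
Set $p=2+\phi+\lambda P_\delta/q$. Then $p=H$ on $\Sigma$. By \eqref{defE} and \eqref{red}, $p$ is a weak solution of the Neumann problem in \eqref{s2}. Both $\sigma$ and $p$ have bounded Laplacian, so they are $C^1$ in $\Omega$, which gives \eqref{m3}. If $\Sigma\in C^{k,\alpha}$ with $k\ge2$, then $\sigma,p\in C^{k,\alpha}$ near $\Sigma$, and $H=p$ gives $\Sigma\in C^{k+2,\alpha}$.
\end{proof}

\section{Radially symmetric stationary solutions}

This section compares \eqref{param} with the bifurcation values of the ball. It is not needed for the construction. Let $\sigma_s$ be the nutrient of a radial solution with outer radius $R_s$ and core radius $\rho$. By \cite[Section 5]{SHW}, the linearization of $\partial_\n p$ with respect to the outer boundary multiplies spherical harmonics of degree $n$ by $A_n-\mu B_n$, where
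\begin{gather*}
A_n=\frac{n(n-1)(n+2)}{2R_s^3},\\
B_n=\sigma_s(R_s)-\ts-Z_n'(R_s)+\frac n{R_s}Z_n(R_s)+\frac{\ts}{\us}\Big(\frac\rho{R_s}\Big)^{n+2}Z_n'(\rho).
\end{gather*}
Here $Z_n''+\frac2rZ_n'=\big(1+\frac{n(n+1)}{r^2}\big)Z_n$, with $Z_n(\rho)=0$ and $Z_n'+\beta Z_n=\sigma_s''+\beta\sigma_s'$ at $R_s$. The bifurcation values are $\mu_n=A_n/B_n$. We call the ball linearly stable if $A_n-\mu B_n>0$ for all $n\ne1$. This is linear stability modulo translations for the evolution with normal velocity $-\partial_\n p$ and quasi-stationary nutrient.

\begin{proposition}\label{radial}
Assume \eqref{param}. As $R\to\infty$, there is a radial solution with $R_s/R\to1$ and $qR\mu_2\to1$. For large $R$, it is linearly stable whenever $0<\lambda\le1$.
\end{proposition}

\begin{proof}
Consider a ball of radius $1/\theta$, and write the radial nutrient equation in terms of the depth $s$, so that $1/r=\theta/(1-\theta s)$. By the implicit function theorem, the thickness of the rim and the nutrient profile are analytic in $\theta$ near $0$. So is the net production per unit area, $\Pi(\theta,\ts)=\int(\sigma-\ts)(1-\theta s)^2ds$, where the integral is over the rim.

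At $(0,\ts_*)$ we have $\Pi=0$ and $\partial_{\ts}\Pi=-\ell$. Proposition \ref{rim}, applied to the unit ball with $\psi=1$, shows that $\partial_\theta\Pi=2q$ there. Hence stationary balls form an analytic curve $\ts=\ts_*+2q\theta/\ell+O(\theta^2)$, and $R_s/R\to1$.

Along this curve, the formula for $B_n$, read with real $n$, has the form $b(n\theta,\theta)$ with $b$ analytic near $(0,0)$. For $n=1$ and $n=-2$ we have $Z_n=\sigma_s'$, and so
$$
B_n=\frac{n+2}{R_s}\sigma_s'(R_s)-\ts\big(1-(\rho/R_s)^{n+2}\big)=0,
$$
by stationarity in the case $n=1$. Therefore $B_n=(n-1)(n+2)\theta^2\,\tilde b(n\theta,\theta)$ with $\tilde b$ analytic. On balls, $\partial_\n p=-\mu\Pi$, so $B_0=-\theta^2\partial_\theta\Pi$. It follows that $B_0<0$ and $\tilde b(0,0)=q$. In particular, $\mu_2=(1+o(1))\theta/q$.

Fix a small $\xi_0>0$, and let $\mu\le1/(2qR)$. If $n\ge2$ and $n\theta\le\xi_0$, then
$$
A_n-\mu B_n=(n-1)(n+2)\theta^2\big(n\theta/2-\mu\tilde b\big)>0.
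$$
If $n\theta>\xi_0$, then $A_n\ge\xi_0^3/2$. By \cite[Lemmas 4.1 and 4.2]{SHW}, we have $Z_n'(R_s)>nZ_n(R_s)/R_s$ and $0<Z_n'(\rho)\le Z_1'(\rho)=\us$. So $B_n\le2$, and again $A_n-\mu B_n>0$ for large $R$.
\end{proof}

\section{Balanced graphs}

For each $g\ge0$ we now choose a connected graph in $\R^3$ with first Betti number $g$, edges of length $2$, and a finite symmetry group $\Gamma$. Let ${\bf i},{\bf j},{\bf k}$ be the standard basis. Let $D_{kh}$ be the group generated by the reflections in the planes $x_2=0$ and $x_3=0$, and the rotation by $2\pi/k$ about $\bf k$. The \emph{pendant} at a point $A$ of the $x_1$-axis consists of the vertices
$$
B=A+2{\bf i},\qquad C^\pm=B+\sqrt3\,{\bf i}\pm{\bf k},
$$
and the edges $AB$, $BC^\pm$, $C^+C^-$. It is a triangle on a stalk. The graphs are as follows.
\begin{itemize}
\item For $g=0$, take the edge joining $\pm\bf i$, with $\Gamma=D_{2h}$.
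\item For $g=1$, take an equilateral triangle, with $\Gamma=D_{3h}$.
\item For $2\le g\le6$, take the orbit of the pendant at $A=0$. Here $\Gamma=D_{gh}$ if $g\le5$. If $g=6$, $\Gamma$ is generated by the coordinate reflections and the cyclic permutation of the coordinates.
\item For $g\ge7$, put $k=g-1$, $s=\sin(\pi/k)\le1/2$ and $\Gamma=D_{kh}$. Take the orbit of the pendant at $A=s^{-1}\bf i$, and join consecutive images of $A$ to form a regular $k$-gon.
\end{itemize}
The number $N$ of vertices is $2$, $3$, $3g+1$ and $4(g-1)$, respectively. Edges at a vertex make angles of at least $\pi/3$. There are at most three orbits of vertices, each containing at least $N/19$ of them, and stabilizers have order at most $24$.

A small $\Gamma$-equivariant displacement of the vertices is determined by the new edge lengths. These can be prescribed freely, one for each orbit of edges. The edge vectors are smooth functions of the lengths, with bounds independent of $g$.

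Let $e_{ij}$ be the unit vector from a vertex $i$ to an adjacent vertex $j$. From now on, all families of numbers or vectors indexed by vertices or edges are $\Gamma$-equivariant, $|\cdot|$ is their maximum norm, and sums over $j$ run over the neighbors of $i$. For positive weights $t_{ij}=t_{ji}$, define
\begin{gather}
v_i=v_i(t)=\sum_jt_{ij}e_{ij},\notag\\
\cF_i(t)=v_i+\sum_jt_{ij}\Big[v_i-2(v_i\cdot e_{ij})e_{ij}+\gamma(v_i\cdot e_{ij}-v_j\cdot e_{ji})e_{ij}\Big].\label{defF}
\end{gather}
The map $\cF$ acts between spaces of equal dimension, namely $1$, $1$, $3$ and $4$ in the four cases.

\begin{lemma}\label{balance}
For each $g$ there are positive weights $t^0$ such that $\cF(t^0)=0$ and $D\cF(t^0)$ is invertible. The numbers $t^0_{ij}$, $1/t^0_{ij}$ and $\|D\cF(t^0)^{-1}\|$ are bounded independently of $g$.
\end{lemma}

\begin{proof}
Put $u_{ij}=v_i\cdot e_{ij}$, and consider the homogeneous system
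\begin{equation}\label{hom}
\sum_jt_{ij}\Big[\sum_{j'}t_{ij'}-\Theta-2u_{ij}+\gamma(u_{ij}-u_{ji})\Big]e_{ij}=0.
\end{equation}
For $\Theta=-1$ this is $\cF(t)=0$. We normalize one weight to $1$, and look for a solution with $\Theta<0$ which is nondegenerate with respect to $\Theta$ and the other weights. This suffices. Indeed, we can rescale the solution to have $\Theta=-1$. The kernel of the full Jacobian is spanned by $(\Theta,t)$, so the Jacobian in $t$ alone is invertible.

For $g=0,1$, with unit weight, \eqref{hom} reduces to $\Theta=-1$.

Let $g\ge2$. Give the edges $BC^\pm$, $C^+C^-$, $AB$ the weights $1$, $w$, $a$. If $g\ge7$, give the sides of the polygon the weight $b$. Then $v_B=x\bf i$ and $v_A=z\bf i$, where $x=\sqrt3-a$, and
\begin{equation}\label{z}
z=0\quad(g\le6),\qquad z=a-2bs\quad(g\ge7).
\end{equation}
Set $J=u_{CB}-u_{BC}=\frac12(w-1+\sqrt3a)$ and $m=\sqrt3\gamma/(2+\gamma)$. The two edges at $C^+$ are independent, so \eqref{hom} at $C^+$ says that $\Theta=-w$ and $\Theta=-1+\gamma J$. These linear equations give
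\begin{equation}\label{Ceq}
\gamma J=ma,\qquad w=-\Theta=1-ma.
\end{equation}
The equation at $B$ is $-(1+a+\Theta)x-\sqrt3\gamma J+\gamma a(x+z)=0$. Using \eqref{Ceq} and dividing by $a$, we get
\begin{equation}\label{Beq}
x=\frac{\gamma z-\sqrt3m}{1+m-\gamma},\qquad a=\sqrt3-x.
\end{equation}
Thus $x,a,w,\Theta$ are affine functions of $z$. Since $\gamma\le1/2$, we have $m\le\sqrt3/5$. For $z\ge0$ we also have $a\le\sqrt3\big(1+\frac m{m+1/2}\big)<\frac{3\sqrt3}2$. Hence $w=-\Theta>1/10$. If $g\le6$, there is no equation at $A$, and $z=0$ gives the required solution.

If $g\ge7$, the equation at $A$ is
\begin{equation}\label{Aeq}
2b(1-2s^2)z=S(z),\qquad S(z):=[\Theta+(1-\gamma)a]z-\gamma ax.
\end{equation}
We study \eqref{z} and \eqref{Aeq} for all $s\in[0,1/2]$. Eliminating $b$ leaves the equation
$$
G_s(z):=(1-2s^2)(a-z)z-sS(z)=0,
$$
which has degree at most two in $z$. At $z=1$,
$$
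x=-\frac{\gamma(1-\gamma)}{(2+\gamma)(1+m-\gamma)}\in\Big[-\frac\gamma{2+\gamma},0\Big],
$$
so that $a\ge\sqrt3$ and
$$
a-1-S(1)=\gamma a\Big(1-\frac{\sqrt3}{2+\gamma}+x\Big)\ge\gamma a\,\frac{2-\sqrt3}{2+\gamma}>0.
$$
Since $1-2s^2\ge s$, it follows that $G_s(1)>0$. The decreasing function $a-z$ vanishes at $z_*=\sqrt3(1+2m-\gamma)/(1+m)$, so $z_*>1$. The quantity $\gamma-m$ increases with $\gamma$, and therefore
$$
S(z_*)/z_*=\sqrt3(1+2m-2\gamma)-1\ge1/5.
$$
For $s>0$ we thus have $G_s(z_*)<0$. So $G_s$ has exactly one root in $(1,z_*)$. It is simple, and $a>1$, $b=(a-z)/(2s)>0$ there. For $s=0$, the simple root $z_*$ has $b=S(z_*)/(2z_*)>0$.

Each elimination above was regular, so these solutions are nondegenerate. They depend continuously on $s\in[0,1/2]$, and the uniform bounds follow by compactness.
\end{proof}

By Lemma \ref{balance} and Taylor's formula, we can fix $\eta_0>0$, independent of $g$, such that on $T=\{|t-t^0|\le\eta_0\}$ the weights are bounded away from zero and
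\begin{equation}\label{newton}
|t-D\cF(t^0)^{-1}\cF(t)-t^0|\le\eta_0/2.
\end{equation}

\section{Surfaces with prescribed mean curvature}

Let $\ep>0$ be small, and let $K_1,K_2$ be constants to be chosen. In the rest of the paper, all estimates are uniform in $g$ and in the parameters $t,\zeta,h,c$ introduced below. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $\ep\to0$, and may depend on $K_1,K_2$. Constants denoted by $C$ do not depend on $K_1,K_2$, provided that $\ep$ is small in terms of them.

Take $t\in T$, and put $\tau_{ij}=\ep t_{ij}$. Take also vectors $\zeta_{ij}\in\R^3$, one for each ordered pair of adjacent vertices, with $|\zeta|\le K_2\ep$. By the implicit function theorem, we can move the vertices equivariantly to points $a_i$ such that
$$
a_j+\zeta_{ji}-a_i-\zeta_{ij}=2L(\tau_{ij})\hat e_{ij},\qquad|\hat e_{ij}|=1,\quad \hat e_{ij}=e_{ij}+O(\ep|\log\ep|).
$$
For each edge, place a copy of $N_{\tau_{ij}}$ with centers $a_i+\zeta_{ij}$ and $a_j+\zeta_{ji}$.

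Let $\omega$ denote the variable on the unit sphere $S^2$. Let $\chi_{ij}(\omega)$ be a standard radial cutoff about $\hat e_{ij}$, equal to $1$ for $|\omega\times\hat e_{ij}|\le3r_0$ and to $0$ for $|\omega\times\hat e_{ij}|\ge4r_0$. Over the annulus in between, the neck is a radial graph $|x-a_i|=1+f_{ij}(\omega)$, and $|f_{ij}-\zeta_{ij}\cdot\omega|\le C\ep$ in $C^3$. We replace $f_{ij}$ by $\chi_{ij}f_{ij}$, and continue with the unit sphere about $a_i$. This produces a closed $\Gamma$-invariant surface $M=M(t,\zeta)$.

We set $\varrho=r_0$ off the necks, and use the norms \eqref{norms} on $M$. All functions on $M$ are $\Gamma$-invariant. We identify $M(t,\zeta)$ with $M(t^0,0)$ by equivariant diffeomorphisms depending smoothly on the parameters. On the necks these rescale $s$ linearly, and elsewhere they have uniformly bounded derivatives. The $s$-lengths of corresponding necks differ by a bounded amount, so the norms change by a factor of at most $C$.

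Let $\cL_0=\Delta_{S^2}+2$. For families of vectors $b=(b_i)$ and $\xi=(\xi_{ij})$, define on the $i$-th sphere
$$
W(b)=\Big(1-\sum_j\chi_{ij}\Big)b_i\cdot\omega,\qquad Z(\xi)=\sum_j\cL_0(\chi_{ij}\,\xi_{ij}\cdot\omega).
$$
Both functions vanish near the points $\hat e_{ij}$, and we transfer them to $M$ by radial projection. By construction,
\begin{equation}\label{HM}
H_M=2+f_0-Z(\zeta),\qquad\|f_0\|_0\le C\ep.
\end{equation}

\begin{lemma}\label{inverse}
There is a linear map $f\mapsto(u,b,\xi)$ such that
$$
\cL u=f+W(b)+Z(\xi)\quad{\rm on}~M,\qquad\|u\|_2+|b|+|\xi|\le C\|f\|_0.
$$
\end{lemma}

\begin{proof}
Let $\|f\|_0=1$. Apply Lemma \ref{neck} on each neck, and cut the solution off between $r=r_0$ and $r=3r_0/2$. This gives a function $u_1$ such that $f_1=f-\cL u_1$ vanishes for $r<r_0$ and is bounded in $C^\alpha$.

Transfer $f_1$ to the spheres. The kernel of $\cL_0$ consists of the linear functions, and the matrices
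\begin{equation}\label{defM}
{\sf M}_i=\frac3{4\pi}\int_{S^2}\Big(1-\sum_j\chi_{ij}\Big)\omega\otimes\omega
\end{equation}
are uniformly positive definite. So there are unique $b$ and $v$ with $\cL_0v=f_1+W(b)$ and $v$ orthogonal to the kernel. Near $\hat e_{ij}$ we have $\cL_0v=0$, so $v$ is smooth there. Put
$$
\xi_{ij}=-v(\hat e_{ij})\hat e_{ij}-\nabla v(\hat e_{ij}),\qquad\tilde v=v+\sum_j\chi_{ij}\,\xi_{ij}\cdot\omega.
$$
Then $\cL_0\tilde v=f_1+W(b)+Z(\xi)$, and $\tilde v$ vanishes together with its gradient at each $\hat e_{ij}$. Thus $\tilde v=O(r^2)$, with corresponding bounds on its derivatives.

Transfer $\tilde v$ to $M$, and cut it off so that the result $u_2$ vanishes for $r\le\sqrt\ep$ and equals $\tilde v$ for $r\ge2\sqrt\ep$. The cutoff contributes a bounded error where $r\approx\sqrt\ep$, and this has norm $O(\ep^{1/4})$. For $r\ge\sqrt\ep$, the metric of $M$ differs from the round one by $o(1)$ in the dilated norms, and the potentials of $\cL$ and $\cL_0$ differ by $o(\varrho^{-2})$. Hence
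$$
\|\cL(u_1+u_2)-f-W(b)-Z(\xi)\|_0=o(1).
$$
A Neumann series removes the error. Every step commutes with $\Gamma$.
\end{proof}

\begin{proposition}\label{pmc}
Given $K_1$, there is $K_2$ such that the following holds for small $\ep$. If $\|h\|_0\le K_1\ep$, then there are $u,b,\xi$ with $\|u\|_2+|b|+|\xi|\le K_2\ep$ such that the normal graph $\Sigma$ of $u$ over $M$ has mean curvature
\begin{equation}\label{Hsigma}
H=2+h-W(b)-Z(\xi+\zeta).
\end{equation}
The triple $(u,b,\xi)$ depends continuously on $(t,\zeta,h)$, with the $C^2$ topology for $u$.
\end{proposition}

\begin{proof}
The graph has mean curvature $H_M-\cL u+Q(u)$. After dilation by $1/\varrho$, the graph function has size $\varrho^{1/2}\|u\|_2$. Hence
$$
\|Q(u)-Q(u')\|_0\le C(\|u\|_2+\|u'\|_2)\|u-u'\|_2.
$$
Take $K_2=C(1+K_1)$ with $C$ large. Applying Lemma \ref{inverse} to $f=f_0-h+Q(u)$ then defines a contraction of the ball $\|u\|_2\le K_2\ep$. Its fixed point satisfies \eqref{Hsigma}, by \eqref{HM}.

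Each step of the construction passes to the limit along sequences that converge uniformly and are bounded in the H\"older norms. Continuity therefore follows from the Arzel\`a--Ascoli theorem and the uniqueness of the fixed point.
\end{proof}

By \eqref{normal}, the normal along a waist lies in the plane of the waist. So the image of the waist in $\Sigma$ is a plane curve. We cut $\Sigma$ along these curves into pieces $\Sigma_i$, one for each vertex. Let $\Omega_i$ be the region bounded by $\Sigma_i$ and the plane discs spanning its boundary curves. On $\overline\Omega_i$ we write $y=x-a_i$. From \eqref{normal}, \eqref{length} and the bound on $u$,
\begin{equation}\label{ny}
|\n-y|=O(\ep/\varrho),\qquad\|\n-y\|_{L^{4/3}(\Sigma_i)}=O(\ep),\qquad\int_{\Sigma_i}|\n-y|^2=o(\ep).
\end{equation}

\begin{lemma}\label{geom}
The surface $\Sigma$ is embedded, and bounds a handlebody $\Omega$ of genus $g$. When $\ep$ ranges in a compact interval of small positive numbers, these domains form a uniform family, for all $g,t,\zeta,h$. Moreover,
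\begin{equation}\label{sob}
\|\psi\|_{L^6(\Omega_i)}+\|\psi\|_{L^4(\partial\Omega_i)}\le C\|\psi\|_{H^1(\Omega_i)}.
\end{equation}
\end{lemma}

\begin{proof}
Off the necks, $\Sigma_i$ is $O(\ep)$-close to the unit sphere about $a_i$. Near a waist, $\Sigma$ is close to a dilated catenoid. Farther out, the two halves of the neck are graphs on opposite sides of the waist plane, because $|u|=O(\ep r^{3/2})=o(|z|)$ there.

Nonadjacent vertices are at distance greater than $2$, uniformly in $g$, with one exception. This is the case of vertices of neighboring pendants when $g\ge7$ is large. They are separated by a mirror plane of $\Gamma$ that bisects a side of the polygon. Consider the pendant at $A$. By \eqref{length}, the distance from $a_A$ to this mirror exceeds $1$ by at least $C^{-1}\ep|\log\ep|$. The centers of the pendant lie in the plane $x_2=0$, farther from the axis than $a_A$, so they are still farther from the mirror. Their spherical parts therefore stay at a distance of at least $C^{-1}\ep|\log\ep|$ from it. The necks of the pendant lie in $|x_2|\le1/3$, at distance at least $1/2$ from it.

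This proves embeddedness and uniformity. The domain $\Omega$ consists of one ball for each vertex and one handle for each edge, so it is a handlebody of genus $g$.

For \eqref{sob}, remove from $\Omega_i$ the collar $|z|\le\tau_{ij}$ of each neck. On the boundary of what remains, $|y|=1+o(1)$ and $y\cdot\n\ge1/2$. So the remainder is the image of the unit ball under a uniformly bi-Lipschitz radial map, and \eqref{sob} holds on it. Each collar, dilated by $1/\tau_{ij}$, converges to a fixed Lipschitz domain. On a collar, the left side of \eqref{sob} is thus bounded by $C\|\nabla\psi\|_{L^2}$ plus $C$ times the $L^4$ norm of $\psi$ on the disc shared with the remainder. Indeed, this inequality is invariant under dilations.
\end{proof}

The next lemma gives the two geometric quantities that enter the balance. We write $\bf I$ for the identity matrix, and put
$$
{\sf T}_i=|\Omega_i|\,{\bf I}-\int_{\Sigma_i}y\otimes y.
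$$

\begin{lemma}\label{flux}
We have
\begin{equation}\label{force}
\int_{\Sigma_i}(H-2)\n=-2\pi\ep\,v_i(t)+o(\ep).
\end{equation}
If $\|H-2-c_i\cdot y\|_{L^1(\Sigma_i)}=o(\ep)$ for some $c_i=O(\ep)$, then
\begin{equation}\label{virial}
{\sf T}_i=\pi\ep\sum_jt_{ij}({\bf I}-2e_{ij}\otimes e_{ij})+o(\ep).
\end{equation}
\end{lemma}

\begin{proof}
The boundary curve of $\Sigma_i$ facing $j$ has length $2\pi\tau_{ij}(1+o(1))$, and spans a disc of area $O(\ep^2)$. Along it, both $y$ and the outward conormal equal $e_{ij}+o(1)$. By the divergence theorem in $\Omega_i$,
$$
\int_{\Sigma_i}\n=O(\ep^2),\qquad\int_{\Sigma_i}y\otimes\n=|\Omega_i|{\bf I}+O(\ep^2).
$$
Integrating $\Delta_\Sigma y=-H\n$ over $\Sigma_i$ now gives \eqref{force}.

Under the additional hypothesis, $\int_{\Sigma_i}(H-2)y\otimes\n=o(\ep)$, since cubic monomials have zero integral over $S^2$. Integrating ${\rm div}_\Sigma(y_k\nabla_\Sigma y_l)=\delta_{kl}-n_kn_l-Hy_kn_l$, we obtain
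$$
\int_{\Sigma_i}\n\otimes\n=(|\Sigma_i|-2|\Omega_i|){\bf I}-2\pi\sum_j\tau_{ij}\,e_{ij}\otimes e_{ij}+o(\ep).
$$
Taking the trace gives $|\Sigma_i|-3|\Omega_i|=\pi\sum_j\tau_{ij}+o(\ep)$. Finally, expanding $(\n-y)\otimes(\n-y)$ and using \eqref{ny}, we find ${\sf T}_i=\int_{\Sigma_i}\n\otimes\n-|\Omega_i|{\bf I}+o(\ep)$. These three identities yield \eqref{virial}.
\end{proof}

\section{Linearized problem}

In this section we solve the linear problem \eqref{red} on the domains of Lemma \ref{geom}, up to a finite-dimensional obstruction. We set
\begin{equation}\label{lam}
\lambda=1-\tfrac34\ep.
\end{equation}
On the space $\mathcal H$ of $\Gamma$-invariant functions in $H^1(\Omega)$, define
$$
\|\psi\|^2=\frac1N\|\psi\|^2_{H^1(\Omega)},\qquad\cB(\phi,\psi)=\frac1N\Big(\int_\Omega\nabla\phi\cdot\nabla\psi-\lambda\int_\Sigma\phi\psi\Big).
$$
The norm $\|\psi\|$ is uniformly equivalent to $\max_i\|\psi\|_{H^1(\Omega_i)}$, and $\cB$ is uniformly bounded by \eqref{sob}.

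The approximate kernel of $\cB$ consists of functions that are linear in each ball. To join them across a neck, fix $\Lambda$, and dilate the neck by $1/\tau_{ij}$ about the center of its waist, with the $z$-axis along $\hat e_{ij}$. The part with $|z|\le4\cosh\Lambda$ converges in $C^2$ to the corresponding part of $\cC$. Rescaling each plane section radially maps one onto the other, with derivative ${\bf I}+o(1)$.

We let $\Lambda=\Lambda(\ep)\to\infty$ so slowly that this remains true, and that the undilated region $U_{ij}\subset\Omega$ in question has diameter at most $\ep^{9/10}$. Let $w_{ij}$ be the function $w_\Lambda$ transferred to $U_{ij}$. It equals $1$ on the side of $i$, and $w_{ji}=1-w_{ij}$. Then
\begin{equation}\label{wij}
\int_{U_{ij}}|\nabla w_{ij}|^2=\pi\gamma\tau_{ij}+o(\ep),\qquad\Big|\int_{U_{ij}}\nabla w_{ij}\cdot\nabla\psi\Big|\le o(\sqrt\ep)\|\psi\|.
\end{equation}
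To see the second estimate, apply \eqref{almost} to $\chi\psi$. Here $\chi$ is a radial cutoff between the radii $2\cosh\Lambda$ and $4\cosh\Lambda$ in the dilated variables. It equals $1$ on the support of $\nabla w_\Lambda$, and $\|\nabla\chi\|_{L^3}\le C$. So $\|\nabla(\chi\psi)\|_{L^2}\le C\|\psi\|$ in the undilated variables, by \eqref{sob}.

For a family $c=(c_i)$ of vectors, put $l_i=c_i\cdot(x-a_i)$. Define $\Phi_c\in\mathcal H$ to be $w_{ij}l_i+w_{ji}l_j$ in $U_{ij}$, and $l_i$ in the rest of $\Omega_i$. Its jump across a neck is approximately $J_{ij}(c)=c_i\cdot e_{ij}-c_j\cdot e_{ji}$.

\begin{lemma}\label{approx}
We have $\|\Phi_c\|\le C|c|$, $\|\Phi_c-l_i\|_{L^2(\Sigma_i)}=o(1)|c|$, and
\begin{gather}
|\cB(\Phi_c,\psi)|\le o(\sqrt\ep)|c|\,\|\psi\|\quad{\rm for}~\psi\in\mathcal H,\label{resid}\\
\cB(\Phi_c,\Phi_{c'})=\frac1N\sum_ic_i'\cdot\Big[({\sf T}_i+\pi\ep{\bf I})c_i+\pi\gamma\sum_j\tau_{ij}J_{ij}(c)e_{ij}\Big]+o(\ep)|c||c'|.\label{quad}
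\end{gather}
\end{lemma}

\begin{proof}
Let $|c|=|c'|=1$. In $U_{ij}\cap\Omega_i$ we have
$$
\Phi_c=l_i+O(1),\qquad\nabla\Phi_c=c_i+J_{ij}(c)\nabla w_{ij}+o(1)|\nabla w_{ij}|+O(1).
$$
The volume of $U_{ij}$ is $O(\ep^{2.7})$, and the area of $\Sigma\cap\partial U_{ij}$ is $O(\ep^{1.8})$. This gives the first two bounds. Together with \eqref{sob} and \eqref{wij}, it also shows that the modifications in $U_{ij}$ contribute $o(\sqrt\ep)\|\psi\|$ to $\cB(\Phi_c,\psi)$. The remaining terms are
$$
\int_{\Omega_i}c_i\cdot\nabla\psi-\lambda\int_{\Sigma_i}l_i\psi=\int_{\Sigma_i}c_i\cdot(\n-\lambda y)\psi+\int_{\partial\Omega_i\setminus\Sigma_i}(c_i\cdot\n)\psi.
$$
They are $O(\ep)\|\psi\|$ by \eqref{ny} and \eqref{sob}. This proves \eqref{resid}.

In $N\cB(\Phi_c,\Phi_{c'})$, each edge contributes $\pi\gamma\tau_{ij}J_{ij}(c)J_{ij}(c')+o(\ep)$, because $\int|\nabla w_{ij}|=o(\ep)$. Each vertex contributes
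$$
c_i'\cdot\Big(|\Omega_i|{\bf I}-\lambda\int_{\Sigma_i}y\otimes y\Big)c_i=c_i'\cdot({\sf T}_i+\pi\ep{\bf I})c_i+o(\ep),
$$
by \eqref{lam}. Summing and using $J_{ji}=-J_{ij}$, we obtain \eqref{quad}.
\end{proof}

Let $\mathcal X=\{\psi\in\mathcal H:\int_{\Sigma_i}\psi y=0~{\rm for~all}~i\}$. Since $\int_{\Sigma_i}\Phi_cy=\frac{4\pi}3c_i+o(1)|c|$, the space $\mathcal H$ is the direct sum of $\{\Phi_c\}$ and $\mathcal X$, with uniformly bounded projections.

\begin{lemma}\label{infsup}
For small $\ep$, every $\phi\in\mathcal X$ satisfies $\|\phi\|\le C\sup\{\cB(\phi,\psi):\psi\in\mathcal X,\ \|\psi\|=1\}$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of domains with $\ep\to0$, possibly of unbounded genus, and functions $\phi\in\mathcal X$ with $\|\phi\|=1$ for which the supremum tends to zero. By \eqref{resid}, the supremum over unit vectors in $\mathcal H$ also tends to zero.

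Choose one vertex $i$ in each orbit, and pass to a subsequence. The domain $\Omega_i-a_i$ converges to the unit ball $B_1$, in $C^2$ away from finitely many contact points. The function $\phi$ converges weakly to some $\phi_i\in H^1(B_1)$. By \eqref{sob} and local compactness, its $L^2$ norms in the domain and on the boundary converge to those of $\phi_i$.

Take a smooth function $\varphi$ that vanishes near the contact points. Restrict it to $\Omega_i$, extend it by zero, and sum its images under $\Gamma$. The result is bounded in $\mathcal H$, and testing with it gives
$$
\int_{B_1}\nabla\phi_i\cdot\nabla\varphi=\int_{S^2}\phi_i\varphi.
$$
Points have zero capacity, so this holds for all $\varphi\in H^1(B_1)$. Thus $\phi_i$ is harmonic with $\partial_\n\phi_i=\phi_i$, and hence is linear. The condition $\phi\in\mathcal X$ passes to the limit and forces $\phi_i=0$. So the $L^2$ norms of $\phi$ on $\Omega_i$ and $\Sigma_i$ tend to zero. Since $\cB(\phi,\phi)\to0$, we conclude that $\|\phi\|\to0$, a contradiction.
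\end{proof}

Fix $K_0$, independent of $g$, such that $\frac32|v(t)|\le K_0-1$ on $T$. For given $\ep$, Lemma \ref{geom} and Proposition \ref{rim} allow us to choose $\delta$ so small, independently of $g,t,\zeta,h$, that
\begin{equation}\label{delta}
\text{the left side of \eqref{Esmall} is at most }\ep^3.
\end{equation}
The functional $\cE$ is $\Gamma$-invariant, and $N^{-1}|\cE(\psi)|\le C\ep^3\|\psi\|$ on $\mathcal H$.

Let $|c|\le K_0\ep$. Since $\cB$ is symmetric, Lemma \ref{infsup} gives a unique $\phi\in\Phi_c+\mathcal X$ such that $\cB(\phi,\psi)=\lambda N^{-1}\cE(\psi)$ for all $\psi\in\mathcal X$. Define the obstruction $\cG=(\cG_i)$ by
$$
\cB(\phi,\Phi_{c'})-\frac\lambda N\cE(\Phi_{c'})=\frac1N\sum_i\cG_i\cdot c_i'\quad{\rm for~all}~c'.
$$
If $\cG=0$, then \eqref{red} holds for invariant $\psi$, and hence for all $\psi$ by averaging over $\Gamma$.

\begin{proposition}\label{pressure}
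We have $\|\phi-l_i\|_{L^2(\Sigma_i)}=o(\ep)$, and
\begin{equation}\label{G}
\cG_i=({\sf T}_i+\pi\ep{\bf I})c_i+\pi\gamma\ep\sum_jt_{ij}J_{ij}(c)e_{ij}+o(\ep^2).
\end{equation}
The trace of $\phi$ satisfies $\|\phi\|_0\le C\ep$, and the same bound holds with H\"older exponent $1/2$ in place of $\alpha$. The pair $(\phi|_\Sigma,\cG)$ depends continuously on $(t,c,\zeta,h)$, with the $C^\alpha$ topology for $\phi|_\Sigma$.
\end{proposition}

\begin{proof}
By \eqref{resid} and Lemma \ref{infsup}, $\|\phi-\Phi_c\|=o(\ep^{3/2})$. This gives the first claim, and $\|\phi\|\le C\ep$. Using \eqref{resid} again, we get $\cB(\phi-\Phi_c,\Phi_{c'})=o(\ep^2)|c'|$. Thus \eqref{G} follows from \eqref{quad}.

The functional $\cB(\phi,\cdot)-\lambda N^{-1}\cE$ vanishes on $\mathcal X$ and has norm at most $C\ep$. So there are vectors $k_i$ with $|k_i|\le C\ep$ such that, for all $\psi\in H^1(\Omega)$,
$$
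\int_\Omega(\nabla\phi-\lambda{\bf E})\cdot\nabla\psi=\sum_i\int_{\Sigma_i}(\lambda\phi+\lambda E_0+k_i\cdot y)\psi.
$$
Fix $x\in\Sigma$, and consider the part of $\Omega$ adjacent to $x$ in a ball of radius comparable to $\varrho(x)$. After dilation by $1/\varrho(x)$, it is the region below a graph of bounded $C^2$ norm. We apply the local $W^{1,6}$ estimate for the Robin problem, and the embedding $W^{1,6}\subset C^{1/2}$. In view of \eqref{delta} and \eqref{sob}, the dilated $C^{1/2}$ norm of $\phi$ near $x$ is at most
$$
C\Big(\varrho^{-1/2}\max_i\|\phi\|_{L^6(\Omega_i)}+\ep\Big)\le C\ep\varrho^{-1/2}.
$$

Finally, pull everything back to a fixed domain. Then $\cB$, $\Phi_c$, the constraints defining $\mathcal X$, and $\cE$ depend continuously on the parameters, by Propositions \ref{rim} and \ref{pmc}. So $\cG$ is continuous, and $\phi$ is continuous in $H^1$. Interpolation with the $C^{1/2}$ bound gives continuity of the trace in $C^\alpha$.
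\end{proof}

\section{Stationary solutions of every genus}

We now choose the constants. By Proposition \ref{pressure}, there is $K_1$ such that $\|\phi\|_0\le K_1\ep$ after the trace is transferred to $M(t^0,0)$. This $K_1$ is an absolute constant. Next we take $K_2$ from Proposition \ref{pmc}, applied with $K_1$ multiplied by the fixed factor that accounts for this transfer. We then take $\ep$ small, and finally $\delta$ so small that Proposition \ref{rim}, Lemma \ref{reduce} and \eqref{delta} apply. None of these choices depends on $g$. The bound on $\delta$ is uniform for $\ep$ in a compact interval.

\begin{lemma}\label{fix}
For every $g$ there are $t,c,\zeta,h$ such that $H=2+\phi$ on $\Sigma$ and $\cG=0$.
\end{lemma}

\begin{proof}
Consider the closed, bounded, convex set
$$
\mathcal K=\big\{(t,c,\zeta,h):\ t\in T,\ |c|\le K_0\ep,\ |\zeta|\le K_2\ep,\ \|h\|_0\le K_1\ep\big\},
$$
where $h$ is an invariant function on $M(t^0,0)$. Each point of $\mathcal K$ determines $\Sigma,b,\xi$ by Proposition \ref{pmc}, and then $\phi,\cG$ by Section 7. Let $\Pi_1$ and $\Pi_2$ be the radial retractions onto the balls $T$ and $\{|c|\le K_0\ep\}$. With $\sf M$ as in \eqref{defM}, define
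$$
(t,c,\zeta,h)\longmapsto\Big(\Pi_1\Big(t+\frac2{3\pi\ep^2}D\cF(t^0)^{-1}\cG\Big),\ \Pi_2(c-{\sf M}b),\ -\xi,\ \phi|_\Sigma\Big).
$$
This map sends $\mathcal K$ into itself and is continuous. It is compact, because $\phi|_\Sigma$ is bounded in $C^{1/2}$. By Schauder's theorem it has a fixed point.

At the fixed point, $\zeta=-\xi$ and $h=\phi|_\Sigma$. So \eqref{Hsigma} reads $H=2+\phi-W(b)$. By Proposition \ref{pressure},
$$
\int_{\Sigma_i}(H-2)\n=\frac{4\pi}3(c_i-{\sf M}_ib_i)+o(\ep).
$$
Comparing with \eqref{force}, we get
$$
c-{\sf M}b=-\tfrac32\ep\,v(t)+o(\ep).
$$
The right side lies in the ball $\{|c|\le K_0\ep\}$, where $\Pi_2$ is the identity. Hence $c=c-{\sf M}b$, and so $b=0$. We conclude that $H=2+\phi$ and $c=-\frac32\ep v(t)+o(\ep)$.

The hypothesis of \eqref{virial} now holds. Substituting \eqref{virial} and the value of $c$ into \eqref{G}, and comparing with \eqref{defF}, we find
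$$
\cG=-\frac{3\pi}2\ep^2\big(\cF(t)+o(1)\big).
$$
The argument of $\Pi_1$ is therefore $t-D\cF(t^0)^{-1}\cF(t)+o(1)$, which lies in $T$ by \eqref{newton}. So $\Pi_1$ also acts as the identity, and the fixed point equation for $t$ gives $\cG=0$.
\end{proof}

By Lemma \ref{fix}, the hypotheses of Lemma \ref{reduce} are satisfied. The shape of the tumor is given by Lemma \ref{geom}, and that of its core by Proposition \ref{rim}(i). Each $\Omega_i$ has volume $\frac43\pi+o(1)$. Recalling \eqref{lam} and Proposition \ref{radial}, we have proved our main result.

\begin{theorem}\label{main}
Let $\beta>0$ and $0<\us<1$, and define $\ell,\ts_*,q$ by \eqref{const1} and \eqref{const2}. There is $\lambda_0\in(0,1)$ such that for every compact interval $J\subset(\lambda_0,1)$ there is $R_0$ with the following property. Let $\lambda\in J$, $R\ge R_0$, and
$$
\ts=\ts_*+\frac{2q}{\ell R},\qquad\mu=\frac\lambda{2qR}.
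$$
Then for every integer $g\ge0$, the problem \eqref{m1}--\eqref{m4} has a nonradial solution $(\sigma,p,\Omega,D)$ such that:

(i) $\Omega$ is a handlebody of genus $g$ with smooth embedded boundary;

(ii) $\partial D$ is a smooth normal graph over $\partial\Omega$ at depth $\ell+O(1/R)$, so that $D$ is also a handlebody of genus $g$;

(iii) $2(g+1)R^3\le|\Omega|\le20(g+1)R^3$.

In particular, for a nonempty open set of parameters $(\ts,\mu)$, there are infinitely many noncongruent stationary tumors, of all genera and of unbounded volume. For the same parameters the problem has a linearly stable radial solution, and $\mu/\mu_2=\lambda/2+o(1)$ as $R\to\infty$.
\end{theorem}

\begin{remark}\rm
The theorem also holds for the Dirichlet condition $\sigma=1$ on $\partial\Omega$, with $\ell$ and $\ell_1$ replaced by their limits as $\beta\to\infty$. The barriers of Section 3 then satisfy $\sigma_\pm-1=\pm\us\delta\eta(1-e^{-\ell})+O(\delta^2)$ on $\Sigma$, and Sections 5--8 do not involve $\beta$. Likewise, taking $\cE=0$ shows that \eqref{limit} has solutions of every genus, with $\phi\not\equiv0$, for each $\lambda\in(\lambda_0,1)$.
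\end{remark}

\begin{remark}\rm
We have not studied the stability of the new solutions, and because of their thin necks we do not expect them to be stable. It also remains open how far below $\mu_2/2$ nonradial stationary tumors persist.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{Al} A.\,D. Alexandrov, A characteristic property of spheres, Ann. Mat. Pura Appl. 58 (1962), 303--315.

\bibitem{BK} C. Breiner and N. Kapouleas, Embedded constant mean curvature surfaces in Euclidean three-space, Math. Ann. 360 (2014), 1041--1108.

\bibitem{Bu} A. Butscher, A gluing construction for prescribed mean curvature, arXiv:0902.3499.

\bibitem{BC} H.\,M. Byrne and M.\,A.\,J. Chaplain, Growth of necrotic tumors in the presence and absence of inhibitors, Math. Biosci. 135 (1996), 187--216.

\bibitem{Ca} L.\,A. Caffarelli, The regularity of free boundaries in higher dimensions, Acta Math. 139 (1977), 155--184.

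\bibitem{CM} P. Caldiroli and M. Musso, Embedded tori with prescribed mean curvature, arXiv:1709.08495.

\bibitem{CE} S. Cui and J. Escher, Bifurcation analysis of an elliptic free boundary problem modelling the growth of avascular tumors, SIAM J. Math. Anal. 39 (2007), 210--235.

\bibitem{CF} S. Cui and A. Friedman, Analysis of a mathematical model of the growth of necrotic tumors, J. Math. Anal. Appl. 255 (2001), 636--677.

\bibitem{dPMZ} M. del Pino, M. Musso and A. Z\'u\~niga, Delaunay-like compact equilibria in the liquid drop model, Arch. Ration. Mech. Anal. 249 (2025), no.~74.

\bibitem{EKS} J. Eyles, J.\,R. King and V. Styles, A tractable mathematical model for tissue growth, arXiv:1907.06590.

\bibitem{FF} M.\,A. Fontelos and A. Friedman, Symmetry-breaking bifurcations of free boundary problems in three dimensions, Asymptot. Anal. 35 (2003), 187--206.

\bibitem{FH} A. Friedman and B. Hu, Bifurcation from stability to instability for a free boundary problem arising in a tumor model, Arch. Ration. Mech. Anal. 180 (2006), 293--330.

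\bibitem{FL} A. Friedman and K.-Y. Lam, Analysis of a free-boundary tumor model with angiogenesis, J. Differential Equations 259 (2015), 7636--7661.

\bibitem{FR1} A. Friedman and F. Reitich, Analysis of a mathematical model for the growth of tumors, J. Math. Biol. 38 (1999), 262--284.

\bibitem{FR2} A. Friedman and F. Reitich, Symmetry-breaking bifurcation of analytic solutions to free boundary problems: an application to a model of tumor growth, Trans. Amer. Math. Soc. 353 (2001), 1587--1634.

\bibitem{Gr} H.\,P. Greenspan, On the growth and stability of cell cultures and solid tumors, J. Theoret. Biol. 56 (1976), 229--242.

\bibitem{Hao} W. Hao, J.\,D. Hauenstein, B. Hu, Y. Liu, A.\,J. Sommese and Y.-T. Zhang, Bifurcation for a free boundary problem modeling the growth of a tumor with a necrotic core, Nonlinear Anal. Real World Appl. 13 (2012), 694--709.

\bibitem{HZH} Y. Huang, Z. Zhang and B. Hu, Bifurcation for a free-boundary tumor model with angiogenesis, Nonlinear Anal. Real World Appl. 35 (2017), 483--502.

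\bibitem{Ka} N. Kapouleas, Complete constant mean curvature surfaces in Euclidean three-space, Ann. of Math. 131 (1990), 239--330.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, Regularity in free boundary problems, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 4 (1977), 373--391.

\bibitem{MP} R. Mazzeo and F. Pacard, Constant mean curvature surfaces with Delaunay ends, Comm. Anal. Geom. 9 (2001), 169--237.

\bibitem{PX} H. Pan and R. Xing, Symmetry-breaking bifurcations for free boundary problems modeling tumor growth, Topol. Methods Nonlinear Anal. 60 (2022), 387--412.

\bibitem{PSU} A. Petrosyan, H. Shahgholian and N. Uraltseva, Regularity of Free Boundaries in Obstacle-Type Problems, Amer. Math. Soc., Providence, 2012.

\bibitem{SHW} H. Song, B. Hu and Z. Wang, Stationary solutions of a free boundary problem modeling the growth of vascular tumors with a necrotic core, arXiv:1909.08781.

\bibitem{SHW2} H. Song, W. Hu and Z. Wang, Analysis of a nonlinear free-boundary tumor model with angiogenesis and a connection between the nonnecrotic and necrotic phases, arXiv:2008.08770.

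\bibitem{Wu} J. Wu, Bifurcation for a free boundary problem modeling the growth of necrotic multilayered tumors, Discrete Contin. Dyn. Syst. 39 (2019), 3399--3411.

\end{thebibliography}

\end{document}
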